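\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\PP}{\mathcal{P}}

\title[Genus 1 Lefschetz fibrations over the disk]{The classification of genus 1 Lefschetz fibrations over the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the genus 1 Lefschetz fibrations over the disk whose boundary monodromy is not pseudo-Anosov. Two factorizations of such a mapping class into Dehn twists are Hurwitz equivalent exactly when they generate the same subgroup of $PSL(2,\Z)$, and we list the subgroups that occur. For arbitrary boundary monodromy, we show that deciding Hurwitz equivalence in genus 1 is PSPACE-hard.
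\end{abstract}

\maketitle

\section{Introduction}

A Lefschetz fibration over the disk is encoded by a factorization of its boundary monodromy into Dehn twists, taken up to Hurwitz moves. When the fiber has boundary and the vanishing cycles are homologically essential, the total space is a Stein filling of the contact manifold given by the boundary open book \cite{AkOz,LP}. This makes it important to know how many factorizations a mapping class has, and how to tell them apart.

In genus 1, a power of the boundary twist has a single factorization up to Hurwitz moves, by the theorem of Moishezon and Livne \cite{Moishezon}. Other monodromies can have many. Degtyarev \cite{Deg} obtained exponentially large families from extremal elliptic surfaces. Auroux \cite{Auroux} gave small examples with distinct Stein fillings, the main one being the complement of an $I_8$ fiber and a section in a rational elliptic surface. He left open what role extremal surfaces play in general, and how much of a classification can be expected. V\'elez, Moreno and Cadavid \cite{VMC} and Orevkov \cite{Orevkov} showed how to produce, for one given element, a list of factorizations meeting every Hurwitz class. Orevkov also proved that the number of classes is finite, and that there is only one when the element is positive in the sense of Birman, Ko and Lee.

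In this paper we solve the classification problem when the boundary monodromy is periodic or reducible. The subgroup of $PSL(2,\Z)$ generated by the factors turns out to be a complete invariant. For a given monodromy there is at most one class for which this subgroup is everything. All other classes of a reducible monodromy about a fiber $I_n$ or $I_n^*$ are obtained by repeating one of Degtyarev's factorizations, that is, by base change from an extremal fibration. They are counted by an explicit formula (Theorem \ref{thm:main}). This contains the theorem of Moishezon and Livne, and it shows that extremal fibrations are the only source of non-uniqueness in this range. It also implies that one Weinstein handle suffices to identify all the fillings in question (Corollary \ref{cor:handle}). For elliptic K3 surfaces, the corresponding algebraic problem was solved by Shimada \cite{Shimada} using the Torelli theorem. Our argument is combinatorial and applies to every Euler characteristic.

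For pseudo-Anosov monodromy, we show that no comparable answer should be expected. Deciding whether two factorizations into Dehn twists in genus 1 are Hurwitz equivalent is PSPACE-hard (Theorem \ref{thm:hard}). Unless $\mathrm{P}=\mathrm{PSPACE}$, there is therefore no complete invariant that can be computed and compared in polynomial time. Undecidability is known for tuples of arbitrary braids on more strands \cite{LT}; here there are three strands and every factor is a half-twist.

These results concern the fibrations. We do not settle the other question raised in \cite{Auroux}, whether inequivalent genus 1 fibrations with the same boundary must have inequivalent total spaces as Stein fillings.

\section{Monodromy factorizations and marked words}

\subsection{The genus one case}
The mapping class group of a torus with one boundary component is $\Gamma=\langle a,b\mid aba=bab\rangle$. By a \emph{twist} we mean a right-handed Dehn twist about a non-separating curve, i.e.\ a conjugate of $a$. A \emph{factorization} of $\phi\in\Gamma$ is a tuple of twists with product $\phi$. Its length is the exponent sum $e(\phi)$. Hurwitz equivalence, written $\sim$, is generated by the moves $(\tau,\tau')\sim(\tau\tau'\tau^{-1},\tau)$ on adjacent factors. Hurwitz classes correspond to Lefschetz fibrations over the disk with a marked fiber; see \cite[\S2]{Auroux}.

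We write $\F\cdot\F'$ for concatenation and $\F^d$ for $d$-fold repetition. If $\F$ has product $\phi$ and $\tau$ is a twist, then
\begin{equation}\label{eq:slide}
\tau\cdot\F\sim(\tau\F\tau^{-1})\cdot\tau,\qquad
\F\cdot\tau\sim(\phi\tau\phi^{-1})\cdot\F .
\end{equation}
In particular,
\begin{equation}\label{eq:absorb}
a\cdot\F\sim a\cdot(a\F a^{-1})\quad\text{whenever $\phi$ commutes with $a$.}
\end{equation}

Set $\rho=ba$ and $\Delta=aba=a\rho=\rho b$. The center of $\Gamma$ is generated by $z=\rho^3=\Delta^2$, and $z^2$ is the boundary twist. The quotient
$$\Gb=\Gamma/\langle z\rangle=PSL(2,\Z)$$
is the free product of $\langle\rho\rangle=\Z/3$ and $\langle\Delta\rangle=\Z/2$. The \emph{monodromy group} of a factorization is the subgroup of $\Gb$ generated by its factors. It is unchanged by Hurwitz moves. An element of $\Gamma$ which is not pseudo-Anosov either has finite order in $\Gb$ or is conjugate to some $z^ma^{-n}$.

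\subsection{Marked words}
Let $w$ be a word whose letters are elements of $\Gamma$. To \emph{mark} a letter $y$ is to choose a decomposition $y=y't$ with $t$ a twist; we then write $y^*$. We will use the decomposition $\Delta=\rho\, b$ up to \S\ref{s:stab}, and $t=1\, t$ in \S\ref{s:hard}.

The \emph{residue} $\bar w$ of a marked word is the product of its letters after each marked $y$ has been replaced by $y'$. Let $t_1,\dots,t_r$ be the twists of the marked letters, and let $h_i$ be the residue of the initial subword ending with the $i$-th marked letter. Then
$$\F(w)=(h_1t_1h_1^{-1},\dots,h_rt_rh_r^{-1})$$
is a factorization of $w\bar w^{-1}$, and $\F(UV)=\F(U)\cdot\bar U\F(V)\bar U^{-1}$. Inserting or deleting an unmarked subword with central product does not affect $\F(w)$. We call the marking \emph{admissible} if $\bar w$ is central. An \emph{exchange} moves one mark to another letter, in such a way that both markings are admissible.

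\begin{lemma}\label{l:exchange}
{\rm(a)} An exchange does not change the Hurwitz class of $\F(w)$.

{\rm(b)} If $yU$ is admissible, where $y$ is a marked or unmarked letter, then so is $Uy$, and $\F(Uy)\sim y^{-1}\F(yU)y$.
\end{lemma}

\proof
For a marked letter $y=y't$, put $f=y'ty'^{-1}$, so that $y=fy'$. By \eqref{eq:slide},
\begin{equation}\label{eq:pass}
\F(y^*V)=f\cdot y'\F(V)y'^{-1}\sim y\F(V)y^{-1}\cdot f .
\end{equation}
(a) Consider the markings $Uy^*VxW$ and $UyVx^*W$. Their residues are central and have the same exponent sum, so they are equal. Hence the factors coming from $U$ and $W$ are the same in both. By \eqref{eq:pass}, Hurwitz moves make all but one of the other factors agree. The last one agrees too, since the products are equal.

(b) This is immediate if $y$ is unmarked. Otherwise it follows from \eqref{eq:pass}, since $y^{-1}fy=t$ and $\F(Uy^*)=\F(U)\cdot t$.
\endproof

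\subsection{A normal form}
Each element of $\Gb$ is represented by a unique \emph{reduced} word in $\rho$ and $\Delta$, one containing neither $\rho\rho\rho$ nor $\Delta\Delta$. The following is a version of Orevkov's results \cite{Orevkov}. We include a proof in the present notation.

\begin{proposition}\label{p:normal}
Let $w_0$ be the reduced word of $\phi\in\Gamma$, let $\ell$ be the number of letters $\Delta$ in $w_0$, and let $r=e(\phi)$.
\begin{enumerate}
\item[(a)] If $r\ge\ell$, any two factorizations of $\phi$ are Hurwitz equivalent.
\item[(b)] If $r<\ell$, every factorization of $\phi$ is Hurwitz equivalent to $\F(w)$ for some admissible marking $w$ of $w_0$.
\end{enumerate}
\end{proposition}

\proof
Every factorization is of the form $\F(w)$ for an admissible word $w$ in $\rho,\Delta,\Delta^*$ representing $\phi$ in $\Gb$. Indeed, spell each factor $gbg^{-1}$ as $u\rho\rho\Delta^*v$, where $u,v$ are unmarked words for $g,g^{-1}$ in $\Gb$. Subwords $\rho\rho\rho$ can be deleted. We claim that, as long as $w$ has some unmarked $\Delta$, two adjacent letters $\Delta$ can be made unmarked by exchanges, and then deleted.

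We compute in $\Gb$. Since $\bar w=1$, the unmarked letters $\Delta$ can be grouped in pairs so that the subword between two partners has trivial residue. Suppose that $w$ contains $\Delta^*V\Delta$, where $V$ has no unmarked $\Delta$.
\begin{enumerate}
\item[(i)] If $\bar V=\rho^2$, we can exchange $\Delta^*V\Delta$ for $\Delta V\Delta^*$, as both have residue $\Delta$.
\item[(ii)] If $\bar V=1$, we can move the mark to the partner of the unmarked $\Delta$. According to the side on which the partner lies, the exchange is
$$\Delta^*V\Delta V'\Delta\to\Delta V\Delta V'\Delta^*\quad\text{or}\quad
\Delta V'\Delta^*V\Delta\to\Delta^*V'\Delta V\Delta .$$
In the first case $\bar V'=1$ and both residues are $\rho$. In the second $\bar V'=\rho^2$ and both are $1$.
\end{enumerate}
The mirror images of these statements also hold. If exactly one of our two adjacent letters is marked, (ii) with $V$ empty removes the mark. If both are marked, take the nearest unmarked $\Delta$ on one side. The subwords separating it from the two marks have residues $\rho^j$ and $\rho^{j+1}$. One of these is $1$ or $\rho^2$, so (i) or (ii) removes one of the marks, and we are in the previous case. This proves the claim.

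The process stops when the word is $w_0$ or when every $\Delta$ is marked. Since the word always has at least $\ell$ letters $\Delta$, this proves (b). If $r\ge \ell$, every $\Delta$ is marked at the end. Then each factor is one of the three twists $x_i=\rho^{-i}a\rho^i$, $i\in\Z/3$. By the embedding theorem of Birman, Ko and Lee \cite{BKL}, two positive words in the $x_i$ with the same product in $\Gamma$ are connected by the relations $x_{i+1}x_i=x_ix_{i-1}$. These are Hurwitz moves, which proves (a).
\endproof

\section{The main theorem}

For $m\ge1$ and $n\ge 1$, the element $z^ma^{-n}$ is the monodromy of the complement of a section and of one singular fiber in an elliptic fibration over $S^2$. The fiber has type $I_n$ if $m$ is even, and $I_n^*$ if $m$ is odd.

\begin{theorem}\label{thm:main}
Let $\phi=z^ma^{-n}$ with $m\ge1$ and $n\in\Z$, and set $d=5m-n$.
\begin{enumerate}
\item[(a)] If $d\le0$, then $\phi$ has no factorization.
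\item[(b)] There is exactly one Hurwitz class with monodromy group $\Gb$ if $d\ge2$, and none if $d=1$.
\item[(c)] For $d\ge1$, other classes exist if and only if $d$ divides $m$. In that case, with $k=m/d-1$, their number is
$$N_k=\frac{5k+4}{(k+1)(k+2)}\binom{2k}{k}.$$
They are represented by the repetitions $\F^d$ of the factorizations $\F$ of $z^{k+1}a^{-5k-4}$. Their monodromy groups are pairwise distinct free subgroups of index $6k+6$ in $\Gb$.
\end{enumerate}
\end{theorem}

Part (a) is the topological form of Davenport's bound on $\deg(f^3-g^2)$ \cite{Davenport}. The factorizations with $d=1$ come from the trees of Stothers \cite{Stothers}, and they were constructed and distinguished by Degtyarev \cite{Deg}. The new part of the theorem is the classification for $d\ge2$. The proof occupies \S\S\ref{s:trees}--\ref{s:stab}.

\begin{corollary}
If $\phi\in\Gamma$ is not pseudo-Anosov, two factorizations of $\phi$ are Hurwitz equivalent if and only if they have the same monodromy group.
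\end{corollary}

\proof
It remains to see that there is at most one class in the cases not covered by Theorem \ref{thm:main}. If $\phi$ has finite order in $\Gb$, then after conjugation $\ell\le1$. As $r\equiv\ell$ mod $2$, Proposition \ref{p:normal}(a) applies whenever $r\ge0$. Now let $\phi=z^ma^{-n}$ with $m\le0$ and $n\ne0$. If $n>0$, then $r<0$. If $n<0$, the reduced word is $(\Delta\rho\rho)^{|n|}$. Between two consecutive unmarked letters $\Delta$ the residue is $\rho^2\neq1$ in $\Gb$, so an admissible marking must mark every $\Delta$. Proposition \ref{p:normal} again leaves at most one class.
\endproof

\begin{example}
For $(m,n)=(2,8)$ there are $1+N_0=3$ classes. They are the two factorizations of \cite[\S3]{Auroux} and the conjugate of the second one by $a$. The fibers $I_{18}$ and $I_{19}$ in a K3 surface and $I_{29}$ in $E(3)$, also mentioned in \cite{Auroux}, give $1+N_1=4$, $N_3=19$ and $N_5=174$ classes. Whenever $d\ge2$ does not divide $m$, the factorization is unique.
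\end{example}

\section{Factorizations and plane trees}\label{s:trees}

\subsection{Trees with stems}
We have $\rho\Delta=a^{-1}z$, so for $n>0$ the reduced word of $z^ma^{-n}$ is $(\rho\Delta)^n$. A marking of it is a string of $n$ blocks $\circ=\rho\Delta$ and $\bullet=\rho\Delta^*$. An admissible one with $r$ marks gives a factorization of $z^ma^{-n}$, where $6m=n+r$.

Define \emph{terms} recursively. The block $\bullet$ is a term of weight $2$. If $U$ is a sequence of terms whose total weight $|U|$ is $2$ mod $3$, then $\circ\, U\circ$ is a term of weight $1$, which we write $(U)$. In $\Gb$, the residue of a term of weight $j$ is $\rho^j$. An \emph{expression} is a sequence of terms whose total weight is divisible by $3$. Thus expressions are admissible.

Conversely, every admissible string can be parsed as an expression. Suppose that some blocks $\circ$ are not yet part of terms. Since the residue is trivial in the free product $\Gb$, two consecutive such blocks enclose a sequence of terms $U$ with $\rho^{|U|+1}=1$, and they form a new term.

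An expression describes a plane tree with \emph{stems} (half-edges), rooted at a corner. Its terms are attached in order to the root vertex. A term $\bullet$ is a stem, and a term $(U)$ is an edge leading to a new vertex which carries $U$. Count each edge at a vertex $v$ with weight $1$ and each stem with weight $2$. The total is $3\mu(v)$ for an integer $\mu(v)\ge1$, the \emph{multiplicity} of $v$. If there are $p$ edges, then $n=2p+r$ and $\sum\mu(v)=(2p+2r)/3=2m$. Since there are $p+1=n-3m+1$ vertices,
\begin{equation}\label{eq:excess}
\sum_v(\mu(v)-1)=d-1 .
\end{equation}

Moving the first block of the string to the end moves the root to the next of the $n$ corners. By Lemma \ref{l:exchange}(b), this conjugates the Hurwitz class by $a$. We write $\approx$ for the equivalence generated by $\sim$ and conjugation by $a$. An unrooted tree then determines a factorization up to $\approx$, and we may read its expression cyclically at any vertex.

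Two operations on trees will be used. First, if $|V|\equiv2$ mod $3$, the expressions
\begin{equation}\label{eq:R}
(U)\,V\,(W)\,Z\qquad\text{and}\qquad U\,(V)\,W\,(Z)
\end{equation}
are the same cyclic string, so their factorizations are related by $\approx$. We call this \emph{rebracketing}. Second, contracting an edge to a stem adds a factor $a$:

\begin{lemma}\label{l:contract}
If $U,W$ are sequences of terms with $|U|\equiv|W|\equiv2$ mod $3$, then $\F(\bullet\, UW)\sim a\cdot\F((U)W)$.
\end{lemma}

\proof
Let $\tau=\rho^2b\rho^{-2}$, so that $\rho\Delta=\tau\rho^2$. Then
\begin{align*}
\F(\bullet\, UW)&=\tau\cdot\rho^2\F(U)\rho^{-2}\cdot\rho\F(W)\rho^{-1},\\
\F((U)W)&=(\tau\rho^2)\F(U)(\tau\rho^2)^{-1}\cdot\rho\F(W)\rho^{-1}.
\end{align*}
By \eqref{eq:slide}, the first is Hurwitz equivalent to $\tau'\cdot\F((U)W)$ for some twist $\tau'$. The two products are $z^ma^{-n}$ and $z^ma^{-n-1}$, so $\tau'=a$.
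\endproof

\subsection{Extremal trees}
Call a tree or an expression \emph{extremal} if $d=1$. By \eqref{eq:excess}, each vertex then carries either three edges, or one edge and one stem. If there are $k$ trivalent vertices, then $r=k+2$, $n=5k+4$ and $m=k+1$. Such trees are dual to the triangulations of a $(k+2)$-gon up to rotation, with a single edge for $k=0$. The number of those rooted at a leaf is the Catalan number $\frac1{k+1}\binom{2k}k$. Multiplying by $(5k+4)/(k+2)$, we find that there are $N_k$ extremal expressions.

\begin{proposition}[cf.\ \cite{Deg}]\label{p:groups}
For an extremal expression $E$, the monodromy group $G(E)$ of $\F(E)$ is free of index $6k+6$ in $\Gb$, and it determines $E$. Moreover, $G(E)$ and $a$ together generate $\Gb$.
\end{proposition}

\proof
Replace each stem by a small loop. This gives a trivalent ribbon graph $D$, whose set $\Omega$ of half-edges has $6k+6$ elements. Let $\Gb$ act on $\Omega$ on the right, with $\rho$ rotating the half-edges at each vertex and $\Delta$ exchanging the halves of each edge. Let $\omega$ be the half-edge preceding the root corner. Neither $\rho$ nor $\Delta$ has a fixed point, so the stabilizer of $\omega$ is identified with $\pi_1(D)$.

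Starting from $\omega$ and reading the residue of $E$, we walk around the tree without crossing any loop. The prefix $h_i$ brings us to the second half of the $i$-th loop, and $b=\rho^{-1}\Delta$ then goes once around this loop. The factors $h_ibh_i^{-1}$ thus form a free basis of $\pi_1(D)$. So $G(E)$ is the stabilizer of $\omega$. It determines the pointed set $(\Omega,\omega)$ with its action, and hence the rooted tree.

The element $a^{-1}=\rho\Delta$ of $\Gb$ fixes the first half of each loop. It permutes the other $n$ half-edges, among them $\omega$, in a single cycle. Let $H=\langle G(E),a\rangle$. The equivariant surjection $\Omega\to H\backslash\Gb$ collapses this cycle to a point, so $a$ acts trivially on $H\backslash\Gb$. Since the conjugates of $a$ generate $\Gb$, we get $H=\Gb$.
\endproof

\subsection{A dichotomy}
The next proposition shows that extremal trees account for all the classes from which a factor $a$ cannot be split off.

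\begin{proposition}\label{p:dichotomy}
Let $\F$ be the factorization given by an expression with $d\ge2$. Then either $\F\sim a\cdot\F'$ for some $\F'$, or $\F\sim\F(E)^d$ for some extremal expression $E$.
\end{proposition}

\proof
Both alternatives are preserved under conjugation by $a$, so we may work with unrooted trees. Call a vertex \emph{pure} if it has no stem, or if edges and stems alternate around it. At any other vertex, some stem is followed by a stem or by two edges. The expression at that vertex is then $\bullet\,UW$ with $|U|=2$, and Lemma \ref{l:contract} gives the first alternative. Assume from now on that every tree which can be reached by rebracketing has only pure vertices.

Let $v$ be a vertex with $\mu(v)\ge2$ and let $(U)$ be an edge at $v$. By purity, the expression at $v$ reads $(U)V(W)Z$ with $|V|=2$. We call $(W)$ the \emph{twin} of $(U)$. Rebracketing as in \eqref{eq:R} merges the far ends of $(U)$ and $(W)$ into one vertex, whose multiplicity is the sum of theirs. It splits $v$ into two neighbors of that vertex, with multiplicities $1$ and $\mu(v)-1$.

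Fix a vertex $v_0$, which keeps its name when merged with another. If $v\ne v_0$ has $\mu(v)\ge2$, rebracket using the edge at $v$ that points towards $v_0$. One unit of excess multiplicity moves closer to $v_0$, and no unit moves away. Hence $\sum_v(\mu(v)-1)\operatorname{dist}(v,v_0)$ decreases. We eventually reach a tree in which $\mu(v_0)=d$ and all other multiplicities are $1$.

We now claim the following, for every reachable tree: if $(W)$ is the twin of $(U)$, and all vertices beyond these two edges have multiplicity $1$, then $U=W$. We use induction on the length of $U$. Each of $U$ and $W$ consists of one stem or of two edges. The vertex $U(V)W(Z)$ obtained by rebracketing is pure, so either $U=W=\bullet$, or $U=(U_1)(U_2)$ and $W=(W_1)(W_2)$. In the second case the new vertex is
$$(U_1)(U_2)(V)(W_1)(W_2)(Z).$$
There $(W_i)$ is the twin of $(U_i)$, so $U_i=W_i$ by induction. This proves the claim.

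Applied at $v_0$, the claim shows that the expression there is $E^d$, where $E$ has weight $3$. All vertices of $E$ have multiplicity $1$, so $E$ is extremal. Finally $\F(E^d)=\F(E)^d$, because $\bar E$ is central.
\endproof

\section{Stabilization by one handle}\label{s:stab}

We next show that a single extra factor $a$ erases all differences between extremal trees. By \eqref{eq:absorb}, the Hurwitz class of $a\cdot\F(E)$ depends only on the unrooted tree, hence on a triangulation of a polygon up to rotation.

\begin{proposition}\label{p:oneclass}
For each $k$, the factorizations $a\cdot\F(E)$, where $E$ is extremal with $k$ trivalent vertices, are all Hurwitz equivalent.
\end{proposition}

\proof
Let $L=(\bullet)$ be a leaf, and let $A,B,C,D$ be terms of weight $1$. Rebracketing the two edges $L$ and $(CD)$ shows that
$$\bullet\,L\,A\,B\,(CD)\qquad\text{and}\qquad \bullet\,(AB)\,C\,D\,L$$
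give factorizations related by $\approx$. By Lemma \ref{l:contract} and \eqref{eq:absorb},
$$a\cdot\F\big((LA)\,B\,(CD)\big)\sim a\cdot\F\big(((AB)C)\,D\,L\big).$$
In terms of triangulations, this move and its inverse read as follows.
\begin{itemize}
\item[$(*)$] Let $ut$ be a side of the polygon. Suppose that $u$ lies in at least three triangles, and let $t,t_1,t_2,t_3$ be its first four neighbors, starting from $t$. Replace the diagonals $ut_1,ut_2$ by $tt_2,tt_3$.
\end{itemize}
It remains to connect any two triangulations by $(*)$ and rotations. For $k\le3$ rotations suffice, so let $k\ge4$.

Fix a vertex $v$ lying in $q\ge2$ triangles, with neighbors $w_0,\dots,w_q$. Let the \emph{pocket} $P_i$ be the part of the triangulation beyond $w_{i-1}w_i$. Let $\lambda_i$ be the number of its triangles that contain $w_{i-1}$. If $P_i$ is not empty, apply $(*)$ with $u=w_{i-1}$ and $t$ the next vertex of the polygon in $P_i$.
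\begin{itemize}
\item If $\lambda_i\ge3$, the move takes place inside $P_i$ and lowers $\lambda_i$ by $2$.
\item If $\lambda_i=2$, it makes $t$ a new neighbor of $v$, and $q$ increases by $1$.
\item If $\lambda_i=1$ and $i\ge2$, it replaces $w_{i-1}$ by $t$ as a neighbor of $v$. Then $P_i$ loses a triangle, $P_{i-1}$ gains one, and $\lambda_{i-1}$ increases by $1$.
\end{itemize}
So for $i\ge2$ we can either increase $q$ or shift a triangle from $P_i$ to $P_{i-1}$. The mirror statements also hold, with triangles counted at $w_i$ and shifted to $P_{i+1}$.

Suppose that the pockets contain at least two triangles in total. We claim that $q$ can be increased. If not, we can shift all these triangles into $P_1$, and then shift two of them to $P_2$. Now $P_2$ has exactly two triangles at $w_2$, so the mirror of the second case increases $q$, a contradiction.

We therefore reach either the fan at $v$, or a triangulation with a single pocket triangle, which can be shifted to $P_1$. The latter triangulation is unique up to rotation. Finally, starting from the fan, apply $(*)$ with $u=v$ and $t=w_0$. This gives $q=k-2\ge2$ and $\lambda_1=2$. The second case above then leads to $q=k-1$, with a single pocket triangle.
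\endproof

\proof[Proof of Theorem \ref{thm:main}]
Here $r=6m-n$ and $\ell=|n|$. If $n\le3m$, then $r\ge \ell$, and there is at most one class by Proposition \ref{p:normal}(a). If $n>3m$, every class comes from an expression by Proposition \ref{p:normal}(b). Then \eqref{eq:excess} gives $d\ge1$, which proves (a). For $d=1$ the expressions are extremal, and the theorem follows from Proposition \ref{p:groups}.

For $d\ge2$, let $C_d$ be the class of $a\cdot\ldots\cdot a\cdot\F(E)$, where there are $d-1$ factors $a$ and $E$ is extremal with $m-1$ trivalent vertices. It does not depend on $E$, by Proposition \ref{p:oneclass}. Its monodromy group is $\Gb$, by Proposition \ref{p:groups}.

Call a class \emph{special} if it contains $\F(E)^d$ for some extremal $E$. Special classes exist exactly when $d$ divides $m$, and then $E$ has $k=m/d-1$ trivalent vertices. By Proposition \ref{p:groups} there are $N_k$ of them, with the monodromy groups described in (c). It remains to show, by induction on $d\ge2$, that a non-special factorization $\F$ lies in $C_d$.

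This is clear if $n\le3m$. Otherwise $\F\sim a\cdot\F'$ by Proposition \ref{p:dichotomy}, where $\F'$ is a factorization of $z^ma^{-n-1}$. If $d=2$, then $\F'$ is equivalent to an extremal factorization and we are done. If $d\ge3$ and $\F'$ is not special, we are done by induction.

In the remaining case, $d\ge3$ and $\F'\sim\F(E)^{d-1}$. Let $E'$ be obtained from $E$ by moving the root one step. Then $E'\ne E$, since both kinds of blocks occur in $E$. By \eqref{eq:absorb},
$$\F\sim a\cdot\F'',\qquad\text{where }\F''=\F(E')\cdot\F(E)^{d-2}.$$
The monodromy group of $\F''$ contains the two distinct subgroups $G(E)$ and $G(E')$ of index $6m/(d-1)$. Its index is therefore smaller, so $\F''$ is not special. By induction $\F''\in C_{d-1}$, and $\F\in C_d$.
\endproof

Auroux proved that two Stein fillings with the same Euler characteristic and signature become deformation equivalent after attaching a common sequence of Weinstein handles \cite[\S6]{Auroux}. He observed that one handle is enough in his main example. This is true in the whole range of Theorem \ref{thm:main}.

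\begin{corollary}\label{cor:handle}
Any two factorizations $\F,\F'$ of $z^ma^{-n}$, $m\ge1$, satisfy $a\cdot\F\sim a\cdot\F'$. Hence all the genus 1 Lefschetz fillings of this open book become deformation equivalent after attaching one Weinstein handle, along the curve of $a$ on a page.
\end{corollary}

\proof
By Proposition \ref{p:groups}, no group $G(E)$ contains $a$. So neither $a\cdot\F$ nor $a\cdot\F'$ is special, and both lie in $C_{d+1}$.
\endproof

\section{The complexity of the general problem}\label{s:hard}

\begin{theorem}\label{thm:hard}
The following problem is PSPACE-hard under polynomial-time reductions: given two factorizations of the same element of $\Gamma$, with each twist written as a word in $a^{\pm1},b^{\pm1}$, decide whether they are Hurwitz equivalent.
\end{theorem}

The elements $a^4$ and $b$ generate a free group, since their matrices are conjugate in $GL(2,\mathbb{R})$ to Sanov's free generators. Hence the twists $a^{4j}ba^{-4j}$, $j\in\Z$, freely generate a subgroup of $\Gamma$. Hurwitz moves do not leave this subgroup, and we work inside it from now on, referring to these twists as \emph{generators}.

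\subsection{Factorizations in a free group}
Let $w$ be a word in the generators and their inverses. We mark positive letters $t$ by $t=1\,t$. A marking is then admissible if deleting the marked letters leaves the trivial element, and in that case $\F(w)$ has product $w$. Such markings go back to Blank \cite{Blank}; compare \cite{Orevkov}. Let $\G(w)$ be the graph whose vertices are the admissible markings of $w$ and whose edges are the exchanges.

\begin{lemma}\label{l:insert}
If $w'$ is obtained from $w$ by inserting $yy^{-1}$ or $y^{-1}y$, with $y$ a generator, then the inclusion $\G(w)\subset\G(w')$ induces a bijection on connected components.
\end{lemma}

\proof
An admissible marking $I$ of $w'$ determines a closed path in the Cayley tree, which pauses at the marked letters. Suppose that the inserted $y$ is marked. The edge traversed by the inserted $y^{-1}$ is also traversed by some unmarked $y$, which we call a \emph{partner}. The subword between the inserted pair and a partner has trivial residue, so the mark can be moved to the partner by an exchange. This proves surjectivity.

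Define a component $\pi(I)$ of $\G(w)$ as follows. If the inserted $y$ is unmarked, take the component of $I$. Otherwise take the component of any marking obtained by moving this mark elsewhere; two choices differ by one exchange. To prove injectivity, we check that $\pi(I)=\pi(I')$ for adjacent $I,I'$. This is clear unless both mark the inserted $y$.

In that case, let the exchange move a mark from the letter $u$ to the letter $u'$. By abelianization, both are occurrences of one generator $t$. The residue of the subword between them commutes with $t$, so it is a power of $t$. Consider the line $g\langle t\rangle$ on which the path of $I$ pauses at $u$. Let $Q$ be the set of occurrences of $t^{\pm1}$, marked or not, that are read while the path is on this line. Then $u,u'\in Q$. Between cyclically consecutive elements of $Q$ the path makes a closed loop, because we are in a tree. So every redistribution of the marks of $Q$ among its positive letters is admissible.

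If the inserted pair belongs to $Q$, it has a partner in $Q$. Then $\pi(I)$ and $\pi(I')$ are represented by redistributions which avoid the inserted $y$, and all of these are connected in $\G(w)$. Otherwise the inserted pair lies in one of the loops, and it has a partner in the same loop. Moving the mark to this partner is an exchange for both $I$ and $I'$, and the two results are adjacent in $\G(w)$.
\endproof

\begin{proposition}\label{p:free}
Two admissible markings of $w$ give Hurwitz equivalent factorizations if and only if they lie in the same component of $\G(w)$.
\end{proposition}

\proof
One implication is Lemma \ref{l:exchange}(a). For the other, use Lemma \ref{l:insert} to identify the components of $\G(w)$ with those for the freely reduced word. This does not depend on the order of the cancellations. Indeed, disjoint cancellations commute, and for two overlapping ones the two inclusions differ by at most one exchange. We thus obtain a set of components that depends only on the group element.

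To a factorization with factors $f_i=g_iy_ig_i^{-1}$, assign the component $\kappa$ of the marked word $f_1^*\cdots f_r^*$, where $f_i^*=g_iy_i^*g_i^{-1}$. It does not depend on how $g_i$ is spelled. Nor does it change when $g_i$ is replaced by $g_iy_i$, since $y_iy_i^*y_i^{-1}$ can be exchanged for $y_i^*y_iy_i^{-1}$. A Hurwitz move is realized by an insertion followed by one exchange:
$$f_i^*f_{i+1}^*\ \to\ f_i^*f_{i+1}^*f_i^{-1}f_i\ \to\ f_if_{i+1}^*f_i^{-1}f_i^*.$$
So $\kappa$ is a Hurwitz invariant. Finally, for an admissible marking of $w$, the marked word $\prod h_it_i^*h_i^{-1}$ differs from it by free insertions and cancellations of unmarked letters. Hence $\kappa$ recovers its component.
\endproof

\subsection{The reduction}
Let $\Sigma$ be a finite alphabet and $H\subset\Sigma\times\Sigma$. An \emph{$H$-word} is a sequence $s_1\dots s_N$ with $(s_i,s_{i+1})\in H$ for all $i$. Two $H$-words are \emph{connected} if one can pass between them through $H$-words, changing one symbol at a time. Wrochna \cite{Wrochna} proved that there is a fixed pair $(\Sigma,H)$ for which deciding connectedness is PSPACE-complete.

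We first put this problem in a monotone form. Let $\PP$ be the set of non-empty subsets of $\Sigma$. Write $S\to T$ if some $t\in T$ satisfies $(s,t)\in H$ for all $s\in S$, and call such a $t$ a \emph{witness}. The relation persists when $S$ shrinks or $T$ grows. A \emph{state} is a sequence $S_1\to S_2\to\dots\to S_N$. A \emph{step} between two states replaces one $S_i$ by a subset or a superset. We view $H$-words as states made of singletons.

\begin{lemma}\label{l:monotone}
Two $H$-words are connected if and only if they are related by steps.
\end{lemma}

\proof
A change of symbol from $s$ to $s'$ is realized by two steps through $\{s,s'\}$. Conversely, define a \emph{selection} of a state by choosing any $t_1\in S_1$ and a witness $t_{i+1}$ for each arrow $S_i\to S_{i+1}$. Every selection is an $H$-word. The choices are independent of each other, so all selections of a state are connected. Two states which differ by $S_i\subset S_i'$ have a selection in common: choose $t_i$ as for the first, and $t_{i+1}$ as for the second.
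\endproof

\proof[Proof of Theorem \ref{thm:hard}]
Order $\PP$ linearly, so that each set comes after its proper subsets. All products over $\PP$ are taken in this order. Choose distinct generators $c_i$ and $y_{i,S}$, for $1\le i\le N$ and $S\in\PP$, among the twists $a^{4j}ba^{-4j}$ with $j=O(N)$. With the convention $y_{0,S}=1$, set
$$A_i=\prod_{T\in\PP}y_{i,T},\qquad L_i(S)=\prod_{T\to S}y_{i-1,T},\qquad R_i(S)=\prod_{T\subset S}y_{i,T},$$
$$g_i(S)=L_i(S)R_i(S),\qquad W_i=\prod_{S\in\PP}g_i(S)\,c_i\,g_i(S)^{-1},$$
and consider the word
$$w=W_1A_0\,W_2A_1\cdots W_NA_{N-1}\,A_N\,c_N^{-1}\cdots c_1^{-1}.$$

In an admissible marking of $w$, exactly one occurrence of $c_i$ is unmarked for each $i$, by abelianization. Let $S_i\in\PP$ be its index in $W_i$. These $N$ letters cut the part of $w$ before $c_N^{-1}$ into $N+1$ segments. The marking is admissible exactly when each segment has trivial residue. After deleting the marked letters $c_j$, the segments are freely equal to
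\begin{gather*}
g_1(S_1),\qquad R_N(S_N)^{-1}L_N(S_N)^{-1}A_{N-1}A_N,\\
\text{and}\quad R_i(S_i)^{-1}L_i(S_i)^{-1}A_{i-1}L_{i+1}(S_{i+1})R_{i+1}(S_{i+1})\quad(1\le i<N).
\end{gather*}
In each of these words a generator has at most one positive occurrence, so there is at most one admissible marking. The first two words always have one. The $i$-th word of the last kind has one exactly when $R_i(S_i)$ is a subsequence of $L_{i+1}(S_{i+1})$, that is, when $S_i\to S_{i+1}$.

By Lemma \ref{l:insert}, it follows that the sequences $(S_i)$ which occur are exactly the states. It also follows that all the markings with a given state lie in one component of $\G(w)$.

Suppose that an exchange changes the state. It then moves a mark between two occurrences of some $c_i$, with indices $S$ before $T$. The residue between them is a power of $c_i$ and involves no $c_i$, so it is trivial. Therefore every generator has non-negative exponent sum in $g_i(S)^{-1}g_i(T)$. For $y_{i,S}$ this says that $S\subset T$. So the change of state is a step.

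Conversely, let two states differ by $S\subset T$ in position $i$. The word
$$g_i(S)^{-1}g_i(T)=R_i(S)^{-1}L_i(S)^{-1}L_i(T)R_i(T)$$
has an admissible marking. Hence so does the subword of $w$ between the occurrences $S$ and $T$ of $c_i$, with all its letters $c_i$ marked. Combine this with a marking for the first state to the left of the occurrence $S$, and with a marking for the second state to the right of the occurrence $T$. Marking one or the other of these two occurrences gives admissible markings for the two states, and they differ by one exchange.

Thus the components of $\G(w)$ correspond to the classes of states under steps. Given an $H$-word, a marking with that state can be written down directly: leave unmarked the conjugating words around the marked letters $c_j$, and mark the remaining letters as in the displayed words. Since $w$ has length $O(N)$, the resulting factorization has polynomial size in $a$ and $b$. By Proposition \ref{p:free} and Lemma \ref{l:monotone}, two $H$-words are connected if and only if their factorizations are Hurwitz equivalent.
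\endproof

\end{document}
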